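# The Mean Encoded State Sets the Optimal Risk of Multi-Class Quantum Classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a quantum classifier (QC) with small training loss have small expected risk, however many parameters it has? We answer this question in terms of the spectrum of the mean encoded state. For QCs that output measurement probabilities, we prove a risk bound that holds at every level of training loss. It involves neither the ansatz nor the number of classes, has no logarithmic overhead, and is tight for every spectral profile. We also determine the minimax excess risk for every profile and noise level, up to universal constants and an additive $1/n$, where $n$ is the number of examples. In dimension $d$ with optimal risk at most $L$, it is $\Theta(\min\{1,\,d^2/n,\,d/n+\sqrt{Ld/n}\})$. These results correct and sharpen the risk guarantee of Du, Yang, Tao and Hsieh. They also give the optimal dependence on Pauli encoding gates and limit the height of any peak in the risk curve.

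***Introduction.***— Quantum neural networks are often used as classifiers: an input is encoded in a state, processed by a trainable circuit, and measured. Such circuits can fit random labels [1], so a small training loss does not by itself certify a small expected risk.

Existing guarantees fall into three groups. The first depends on the ansatz, through its gate count [2], margins and norms [3], or PAC-Bayesian terms [4]. The second depends on the encoded states, through their dimension [5] or a Rényi mutual information [6]. For binary classifiers with Lipschitz losses, the resulting rate $\sqrt{d/n}$ is tight in the worst case [7]. The third counts the frequencies that the encoding gates generate [8]. These bounds decay as $n^{-1/2}$, even when the training loss is zero.

Du, Yang, Tao and Hsieh [9] proposed a guarantee that exploits a vanishing training loss. They showed that the feature states of a perfectly trained QC collapse to one state per class. They then argued that $\tilde O(KN_{ge})$ examples make its expected risk small, where $K$ counts classes and $N_{ge}$ counts encoding gates.

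In this work we show that this sample bound fails in general, and we find the sharp replacement. There are three outcomes: (i) a tight risk bound for arbitrarily deep QCs; (ii) the minimax rate over all learning algorithms; (iii) the optimal sample complexity in terms of encoding gates, including data re-uploading. Proofs are in the supplementary materials (SM). Throughout, $c$ and $C$ denote positive universal constants, which we do not optimize.

***Expected risk.***— A problem is a distribution $\mathbb D$ of pairs $(\sigma,y)$. Here $\sigma$ is a density matrix on $\mathbb C^d$ and $y\in[K]$, with $d,K\ge2$. The train set consists of $n$ independent draws.

A QC applies a trainable channel $\mathcal E$ and measures $\{o^{(k)}\}$. Unless stated otherwise, this readout is a POVM, such as a computational-basis measurement. The QC is then described by the POVM $M_k=\mathcal E^\dagger(o^{(k)})$, and it outputs $h_M(\sigma)=[\operatorname{Tr}M_k\sigma]_{k=1}^K$. Conversely, a universal ansatz with ancillas realizes every POVM.

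As in [9], the loss is $\ell=\frac12\|h(\sigma)-e_y\|_2^2$. We write $R$ for the expected risk, $\hat R$ for the training loss, and $R^*=\min_MR(M)$.

We first explain why the sample bound in Theorem 1 of [9] needs replacing. Let $x$ be uniform on $\{0,1\}^N$ with a binary label $g(x)$. Encode it as $|x,0\rangle$ using $N_{ge}=N$ rotations, take a universal ansatz, and measure the last qubit. Let $g'$ agree with $g$ on the training inputs and disagree everywhere else. The unitary $|x,b\rangle\mapsto|x,b\oplus g'(x)\rangle$ has $\hat R=0$ and meets all three collapse conditions of [9], yet
$$R\ge1-n/2^N .$$
The proof in [9] counts the occupied cells of a partition and sets their number to $K$ after collapse. Those cells partition the *encoded* states and are fixed before training, so collapse of the features does not merge them. The same example contradicts the dimension-free bound stated in [10].

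The relevant object is the mean encoded state $\bar\sigma=\mathbb E\sigma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For $t\in(0,1]$, define
$$
\Phi_t=\sum_j\min\Big\{\lambda_j,\sqrt{\frac{\lambda_j}{n}},\frac1{nt}\Big\},\qquad d_n=\sum_j\min\{1,n\lambda_j\}.
$$
Then $1\le d_n\le\operatorname{rank}\bar\sigma$ and $d_n/n\le\Phi_t\le d_n/(nt)$.

A *profile* is a sequence $\mu_2\ge\dots\ge\mu_d\ge0$ with sum at most 1, extended by zeros. A problem *obeys* $\mu$ if $\lambda_j\le\mu_j$ for all $j\ge2$. Every problem obeys its own spectrum.

**Theorem 1.** *Fix $t\in(0,1]$ and $\delta\in(0,1)$. With probability at least $1-\delta$, every POVM $M$ satisfies*
$$
|R(M)-\hat R(M)|\le tR(M)+\Delta_t,\qquad \Delta_t=C\Big(\Phi_t+\frac{\ln(2/\delta)}{nt}\Big).\tag{1}
$$
*Conversely, for every profile $\mu$, every $n$ and every $t\le1/16$, some problem obeying $\mu$ has*
$$
\mathbb E\sup_M\big[R(M)-\hat R(M)-tR(M)\big]\ge c\sum_{j\ge2}\min\Big\{\mu_j,\sqrt{\frac{\mu_j}{n}},\frac1{nt}\Big\}.\tag{2}
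$$

The choice $t=1/2$ gives the guarantee sought in [9].

**Corollary 1.** *With probability at least $1-\delta$, every QC satisfies*
$$R\le2\hat R+C\,\frac{d_n+\ln(2/\delta)}{n}.$$

Thus a perfectly trained QC generalizes once $n\gg d_n$, and exact collapse is not needed. A misclassified input has loss at least $1/4$, so the classification error is at most $4R$.

The closest earlier bound is that of Banchi, Pereira and Pirandola [6]. For pure states and the linear loss it is of order $\sqrt{\mathcal B/n}$, with $\mathcal B=(\sum_j\sqrt{\lambda_j})^2$ and a prefactor depending on $K$. Since $\Phi_t\le\sqrt{\mathcal B/n}$, taking $t$ of order $n^{-1/2}$ in Eq. (1) recovers this order for the square loss, without the prefactor. Equation (1) can also be exponentially better. If $\lambda_j\propto j^{-3/2}$ on $N$ qubits, then $\mathcal B=\Theta(2^{N/2})$, whereas $\Phi_t=O(n^{-1/3})$ for all $N$ and $t$.

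For $K=2$, combining [5] with the optimistic rates of [11] gives a dimension-only version of Eq. (1), up to powers of $\ln n$. Theorem 1 removes those factors, replaces the dimension by the spectrum, and holds for all $K$ with one constant.

Two ideas drive the proof. First, the $K$-class loss is exactly an average of binary losses over random groupings of the labels. Second, positivity of the measurement reduces the local complexity from $d^2$ to $d$, for arbitrary input states.

The Pauli readouts also considered in [9] are not POVMs. They are covered at the price of a logarithm and a dependence on $K$.

**Proposition 1.** *Fix $\beta>0$. With probability at least $1-\delta$, every $h(\sigma)=[\operatorname{Tr}O_k\sigma]_{k=1}^K$ with Hermitian $O_k$ and $\|\sum_kO_k^2\|\le\beta^2$ satisfies*
$$R\le8\hat R+C\,\frac{(\beta^2d_n+K)\ln(nK/\delta)}{n}.$$

For Pauli readouts, $\beta^2=K$ works for every ansatz.

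***Optimal learning rate.***— We next ask what any algorithm can achieve. Define
$$\mathfrak M(\mu,L)=\inf_{\hat h}\sup_{\mathbb D}\big[\mathbb ER(\hat h)-R^*\big].$$
The supremum is over problems that obey $\mu$ and have $R^*\le L$. The learner receives exact descriptions of the training states and may output any function. Put
$$
\Psi_t=\sum_{j\ge2}\min\Big\{\mu_j,\sqrt{\frac{\mu_j}{n}},\frac jn,\frac1{nt}\Big\},\qquad \Psi^*=\inf_{0<t\le1}\,(tL+\Psi_t).
$$

**Theorem 2.** *For all $n$, $K$, $\mu$ and $L\in[0,1]$,*
$$c\,\Psi^*\le\mathfrak M(\mu,L)\le C\,(\Psi^*+1/n).$$
*Any minimizer of $\hat R$ over all POVMs attains the upper bound. Over all problems in dimension $d$ with $R^*\le L$, the minimax excess risk is*
$$
\Theta\Big(\min\Big\{1,\ \frac{d^2}{n},\ \frac dn+\sqrt{\frac{Ld}{n}}\Big\}\Big).\tag{3}
$$

A fully expressive QC trained to its global minimum is therefore statistically optimal, without knowing $\mu$ or $L$. At constant noise, the rate changes from $\sqrt{d/n}$ to $d^2/n$ near $n=d^3$. For $\mu_j\propto j^{-a}$ with $a>2$ and large $d$, the rate is $n^{-1+1/a}$ without noise and $n^{-a/(a+2)}$ at constant noise. Both are faster than $n^{-1/2}$.

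***Encoding gates.***— Now let $x\in\mathbb R^q$. Each coordinate $x_a$ enters through $m$ gates $e^{-ix_aP/2}$, where each $P$ is a Pauli string, so $N_{ge}=mq$. The gates may be interleaved with arbitrary trainable channels on any number of qubits. The circuit ends with a POVM.

**Theorem 3.** *Let $\Lambda=(m+1)^q$. Equation (1) holds simultaneously for all such circuits, with $\Phi_t$ replaced by $\Lambda/(nt)$. Conversely, every learner has expected risk at least $c\min\{1,\Lambda/n\}$ on some problem that one such circuit solves with zero risk.*

In the realizable case, reaching risk $\eta$ thus takes $\Theta\big((1+N_{ge}/q)^q/\eta\big)$ examples. For a single feature this is linear in $N_{ge}$, as anticipated in [9], and it has no factor of $K$ or logarithm. For $m=1$ it is exponential. The frequency-counting bound of [8] gives $\tilde O((2m+1)^q/\eta^2)$ for these circuits, so Theorem 3 improves both the base of the exponential and the power of $\eta$.

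***Risk curve.***— Reference [9] predicts a U-shaped risk curve, whereas Kempkes et al. [12] find double descent in trainable re-uploading circuits with rescaled outputs. For the QCs of Theorem 1, either kind of ascent is limited.

**Corollary 2.** *Let $t\le1/2$. On the event of Eq. (1), any two QCs with $\hat R(M')\le\hat R(M)$ satisfy*
$$R(M')\le(1+4t)R(M)+4\Delta_t .$$

Indeed, $(1-t)R(M')\le(1+t)R(M)+2\Delta_t$. Suppose the ansatz grows and the training loss does not increase. At fixed confidence, a risk curve that has reached a given level $L$ can then rise by at most $O(\sqrt{Ld_n/n}+d_n/n)$, even where the number of parameters crosses $nK$. A larger rise requires a higher training loss. For nested ansätze, that means the optimizer has failed.

***Probing the risk from data.***— For pure states, $d_n$ can be certified from the train set before any training. Let $H_{ii'}=\langle\psi_i|\psi_{i'}\rangle$, and let $\hat d=\operatorname{Tr}[H(H+I)^{-1}]$ be the usual ridge effective dimension [13] of this Gram matrix.

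**Proposition 2.** *We have $d_n/4\le\mathbb E\hat d\le d_n$. With probability at least $1-\delta$, also $d_n\le8\hat d+8\ln(1/\delta)$.*

Together with Corollary 1, this bounds the expected risk by quantities computed from the train set alone.

***Discussions.***— The spectrum of the mean encoded state fixes the optimal worst-case risk of QCs, and the number of classes plays no role. The results have three limits. The lower bounds are worst-case within a profile, so a restricted ansatz or a particular mixed-state ensemble can do better, as captured by [2–4, 6]. The training loss is defined through exact expectation values. Finally, we make no claim about the computational cost of training. It remains open whether Proposition 1 holds without its logarithm, and how the rates change with finitely many shots.

---

## Supplementary Materials

SM A lists notation and standard tools. SM B derives Theorem 1 from three lemmas, which are proved in SM C. SM D proves Theorem 2. SM E proves Theorem 3 and the two propositions.

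### SM A. Notation and tools

We write $\mathbb Dg$ and $\mathbb D_ng$ for the population and sample means of $g$. The $\epsilon_i$ are independent uniform signs, $|j\rangle$ are the eigenvectors of $\bar\sigma$, and $f_A(\tau)=\operatorname{Tr}A\tau$. For a spectral projector $P$, the notation $j\in P$ means $P|j\rangle=|j\rangle$.

Besides symmetrization, we use the following results.

- **Contraction [14].** If each $\varphi_i$ is $b$-Lipschitz, then for any offset $a(\theta)$,
$$\mathbb E\sup_\theta\Big[a(\theta)+\sum_i\epsilon_i\varphi_i(v_i(\theta))\Big]\le\mathbb E\sup_\theta\Big[a(\theta)+b\sum_i\epsilon_iv_i(\theta)\Big].$$
- **Bousquet's inequality [15, Thm. 12.5].** Let $W=\sup_g|\mathbb Dg-\mathbb D_ng|$ over $[0,1]$-valued functions of variance at most $r$. With probability at least $1-e^{-x}$,
$$W\le\mathbb EW+\sqrt{2x(r+2\mathbb EW)/n}+x/(3n).$$
- **Self-bounding functions [15, Thm. 6.12].** Let $Z\ge0$ be a function of independent variables, and let $Z^{(i)}$ not depend on the $i$th one. If $0\le Z-Z^{(i)}\le1$ and $\sum_i(Z-Z^{(i)})\le Z$, then $\Pr(Z\le\mathbb EZ-x)\le e^{-x^2/(2\mathbb EZ)}$.
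- **Matrix Chernoff [16].** Let $X_i$ be independent $p\times p$ matrices with $0\preceq X_i\preceq bI$ and $\mathbb EX_i=I$. Then $\frac1n\sum_iX_i\succeq I/2$, except with probability at most $pe^{-n/(8b)}$.

### SM B. Proof of Theorem 1

We bound an offset Rademacher complexity, in the sense of [17], and convert it into a risk bound. The key step is the first lemma.

**Lemma 1.** *For any positive semidefinite $\tau_1,\dots,\tau_n$ on $\mathbb C^r$ and any $\kappa>0$,*
$$\mathbb E\sup_{A\succeq0}\sum_i\big[\epsilon_if_A(\tau_i)-\kappa f_A(\tau_i)^2\big]\le74r/\kappa .$$

**Lemma 2.** *Let $\tau_i$ be independent copies of a random $\tau\succeq0$ with $\operatorname{Tr}\tau\le1$ and $\mathbb E\tau\preceq\bar\sigma$. For $\kappa\in(0,1]$,*
$$\mathbb E\sup_{0\preceq A\preceq I}\frac1n\sum_i\big[\epsilon_if_A(\tau_i)-\kappa f_A(\tau_i)^2\big]\le150\,\Phi_\kappa .$$

**Lemma 3.** *Let $\mathcal F$ be a class of $[0,1]$-valued functions that is closed under scaling by $[0,1]$. Let $t\in(0,1]$, $\kappa=t/128$, and*
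$$\Gamma=\mathbb E\sup_{f\in\mathcal F}\frac1n\sum_i\big[\epsilon_if(z_i)-\kappa f(z_i)^2\big].$$
*For every $x>0$, with probability at least $1-e^{-x}$,*
$$\sup_{f\in\mathcal F}\big[\,|\mathbb Df^2-\mathbb D_nf^2|-t\,\mathbb Df^2\big]\le50\Gamma+\frac{7x}{nt}.$$

*Proof of Eq. (1).* Let $S$ be a uniformly random subset of $[K]$. For every probability vector $p$,
$$
\tfrac12\|p-e_y\|_2^2=4\,\mathbb E_S\Big[\mathbf 1\{y\in S\}\Big(\sum_{k\notin S}p_k\Big)^2\Big].\tag{4}
$$
Indeed, given $y\in S$, the square has mean $\frac14[(1-p_y)^2+\sum_{k\ne y}p_k^2]$.

For fixed $S$, put $\tau=\mathbf 1\{y\in S\}\sigma$. Let $Z_S$ be the supremum in Lemma 3 for the class $\{f_A(\tau):0\preceq A\preceq I\}$. Applying Eq. (4) with $A=\sum_{k\notin S}M_k$ gives
$$\sup_M\big[\,|R-\hat R|-tR\,\big]\le4\,\mathbb E_SZ_S .$$

By Lemmas 2 and 3 and $\Phi_{t/128}\le128\Phi_t$, we have $\Pr(Z_S>a+bx)\le e^{-x}$, with $a=C\Phi_t$ and $b=7/(nt)$. Hence $\mathbb Ee^{(Z_S-a)/(2b)}\le2$. By Jensen's inequality, the same holds with $\mathbb E_SZ_S$ in place of $Z_S$. Markov's inequality then gives $\mathbb E_SZ_S\le a+2b\ln(2/\delta)$ with probability at least $1-\delta$. ∎

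Integrating the tail also gives
$$
\mathbb E\sup_M\big[\,|R-\hat R|-tR\,\big]\le C\big(\Phi_t+1/(nt)\big).\tag{5}
$$

*Proof of Eq. (2).* For $j\ge2$, let the basis state $|j\rangle$ have probability $p_j=\min\{\mu_j/2,\,1/(256nt^2)\}$. Put the remaining mass on $|1\rangle$, and give every state label 1. This problem obeys $\mu$.

Let $\hat p_j$ be the sample frequencies. Let $M_2$ project onto those $j\ge2$ with $\hat p_j<p_j$, and let $M_1=I-M_2$. Then $R-\hat R=\sum_{j\ge2}(p_j-\hat p_j)_+$ and $R\le\sum_{j\ge2}p_j$.

A centered binomial $Y$ of variance $v$ has $\mathbb EY^4\le3v^2+v$. Hölder's inequality gives $\mathbb E|Y|\ge v/\sqrt{3v+1}\ge\frac12\min\{v,\sqrt v\}$. Since $p_j\le1/2$,
$$\mathbb E(p_j-\hat p_j)_+\ge\tfrac18\min\{p_j,\sqrt{p_j/n}\}.$$
Also $tp_j\le\frac1{16}\min\{p_j,\sqrt{p_j/n}\}$. Finally, $\min\{p_j,\sqrt{p_j/n}\}$ is at least $1/16$ of the $j$th term in Eq. (2). Summing over $j$ completes the proof. ∎

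### SM C. Proofs of the lemmas

#### 1. Proof of Lemma 1

Positivity is known to regularize trace regression and tomography under assumptions on the design [18]. Lemma 1 needs no such assumption. Its first step is Gaussian rounding, a standard device in semidefinite programming [19].

Fix $A\succeq0$, and let $z$ be a circularly symmetric complex Gaussian vector with $\mathbb Ezz^\dagger=A$. Put $q_i(z)=z^\dagger\tau_iz$. This variable is distributed as $\sum_a\nu_aE_a$, where the $E_a$ are independent unit exponentials and the $\nu_a\ge0$ are the eigenvalues of $A^{1/2}\tau_iA^{1/2}$. Therefore $\mathbb Eq_i=f_A(\tau_i)$ and $\mathbb Eq_i^2\le2f_A(\tau_i)^2$. For every choice of signs,
$$
\sum_i\big[\epsilon_if_A(\tau_i)-\kappa f_A(\tau_i)^2\big]\le\sup_{z\in\mathbb C^r}\sum_i\Big[\epsilon_iq_i(z)-\frac\kappa2q_i(z)^2\Big].\tag{6}
$$

The function $\|z\|_*=(\sum_iq_i(z)^2)^{1/4}$ is a seminorm, being the $\ell_4$ norm of the seminorms $\|\tau_i^{1/2}z\|_2$. Modulo its kernel, it is a norm on a real space of dimension at most $2r$. Define
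$$B(z,w)=\sum_i\epsilon_i\operatorname{Re}(z^\dagger\tau_iw),\qquad V=\sup_{\|z\|_*,\|w\|_*\le1}B(z,w).$$
The right side of Eq. (6) is at most $\sup_{a\ge0}(Va-\kappa a^2/2)=V^2/(2\kappa)$.

The unit ball has a $\frac14$-net $\mathcal N$ of size at most $9^{2r}$, and bilinearity gives $V\le2\max_{\mathcal N\times\mathcal N}B$. For $z,w\in\mathcal N$, two applications of Cauchy–Schwarz give
$$\sum_i|z^\dagger\tau_iw|^2\le\sum_iq_i(z)q_i(w)\le1 .$$
So $B(z,w)$ is 1-subgaussian, and $\mathbb Ee^{B(z,w)^2/4}\le\sqrt2$. By Jensen's inequality, $\mathbb EV^2\le16\ln(\sqrt2\cdot9^{4r})\le148r$. ∎

#### 2. Proof of Lemma 2

Let $G=\frac1n\sum_i\epsilon_i\tau_i$. Let $\Pi$ project onto the eigenvalues $\lambda_j\ge1/n$, and let $T=\sum_{j\notin\Pi}\lambda_j$. Then $d_n=\operatorname{rank}\Pi+nT$.

**Lemma 4.** *(a) For Hermitian $A$ with $\|A\|\le1$ and any projector $P$,*
$$|f_A-f_{PAP}|\le2\sqrt{\operatorname{Tr}(I-P)\tau},\qquad\text{so}\qquad f_A^2\ge\tfrac12f_{PAP}^2-4\operatorname{Tr}(I-P)\tau .$$
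*(b) $\mathbb E\|G-\Pi G\Pi\|_1\le2d_n/n$.*

*(c) For a spectral projector $P\preceq\Pi$,*
$$\mathbb E\|\Pi G\Pi-PGP\|_1\le2\sum_{j\in\Pi-P}\sqrt{\lambda_j/n}.$$
*Part (c) needs only that $\tau$ is Hermitian with $\mathbb E\|\tau|j\rangle\|^2\le\lambda_j$.*

*Proof.* (a) With $Q=I-P$, write $A-PAP=QA+PAQ$. By Cauchy–Schwarz, each term contributes at most $\|Q\tau^{1/2}\|_F$.

(b) Since $\tau^2\preceq\tau$, we have $\mathbb E\|\tau|j\rangle\|^2\le\lambda_j$, and hence $\mathbb E\|G|j\rangle\|^2\le\lambda_j/n$. Let $Q=I-\Pi$. Then $\mathbb E\|QGQ\|_1\le T\le d_n/n$. Each of the two off-diagonal blocks satisfies
$$\mathbb E\|\Pi GQ\|_1\le\sqrt{\operatorname{rank}\Pi}\;\mathbb E\|GQ\|_F\le\sqrt{\operatorname{rank}\Pi\cdot T/n}\le d_n/(2n).$$

(c) With $Q=\Pi-P$, write $\Pi G\Pi-PGP=\Pi GQ+QGP$. Each term has trace norm at most $\sum_{j\in Q}\|G|j\rangle\|$. ∎

To prove Lemma 2, let $P$ project onto the eigenvalues $\lambda_j\ge1/(n\kappa^2)$. The $j$th term of $\Phi_\kappa$ equals $1/(n\kappa)$ on $P$, equals $\sqrt{\lambda_j/n}$ on $\Pi-P$, and equals $\lambda_j$ elsewhere.

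We have $\operatorname{Tr}AG\le\operatorname{Tr}(PAPG)+\|G-PGP\|_1$. Apply Lemma 4, and then apply Lemma 1 on the range of $P$ with parameter $\kappa/2$. The expectation in Lemma 2 is at most
$$
\frac{148\operatorname{rank}P}{n\kappa}+4\kappa\sum_{j\notin P}\lambda_j+\frac{2d_n}{n}+2\sum_{j\in\Pi-P}\sqrt{\frac{\lambda_j}{n}} .
$$
For $j\notin P$ we have $\kappa\lambda_j\le\min\{\lambda_j,\sqrt{\lambda_j/n}\}$. Comparing term by term bounds the total by $150\Phi_\kappa$. ∎

#### 3. Proof of Lemma 3

This is the localization argument of [20]. Define $r$ by $tr=50\Gamma+7x/(nt)$. Let $W$ be the supremum of $|\mathbb Df^2-\mathbb D_nf^2|$ over $f\in\mathcal F$ with $\mathbb Df^2\le r$.

Symmetrization, the fact that $0\in\mathcal F$, and contraction each cost a factor 2. Hence
$$\mathbb EW\le8\,\mathbb E\sup_{\mathbb Df^2\le r}\frac1n\sum_i\epsilon_if(z_i)\le8\Gamma+8\kappa(r+\mathbb EW),$$
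so $\mathbb EW\le9\Gamma+tr/15$.

Since $\mathbb Df^4\le r$, Bousquet's inequality gives, with probability at least $1-e^{-x}$,
$$W\le2\mathbb EW+\sqrt{\frac{2rx}{n}}+\frac{4x}{3n}\le18\Gamma+\frac{19}{30}tr+\frac{7x}{3nt}\le tr .$$
If $\mathbb Df^2>r$, apply this bound to $f\sqrt{r/\mathbb Df^2}$ to get $|\mathbb Df^2-\mathbb D_nf^2|\le t\,\mathbb Df^2$. ∎

### SM D. Proof of Theorem 2

#### 1. Upper bound

Let $\hat M$ minimize $\hat R$, and let $M^*$ minimize $R$. Write $\mathcal X=\mathbb ER(\hat M)-R^*$ and $u_j=\min\{\mu_j,\sqrt{\mu_j/n}\}$. We prove two bounds and then combine them.

*First bound.* We have $\mathbb E\hat R(\hat M)\le R^*$. Equation (5) with parameter $t/2$, together with $1/(1-t/2)\le1+t$, gives
$$
\mathcal X\le tL+C\Big[\frac1{nt}+\sum_{j\ge2}\min\Big\{u_j,\frac1{nt}\Big\}\Big].\tag{7}
$$

*Second bound.* We claim that
$$
\mathcal X\le C\sum_{j\ge1}\min\Big\{\lambda_j,\sqrt{\frac{\lambda_j}n},\frac jn\Big\}\le C\Big[\frac1n+\sum_{j\ge2}\min\Big\{u_j,\frac jn\Big\}\Big].\tag{8}
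$$

For uniform $s\in\{\pm1\}^K$, we have $\ell=\frac12\mathbb E_s(\sum_ks_k\operatorname{Tr}M_k\sigma-s_y)^2$. Put
$$A_s=\tfrac12\sum_ks_k(\hat M_k-M_k^*),\qquad\xi_s=\sum_ks_k\operatorname{Tr}M_k^*\sigma-s_y .$$
Then $\|A_s\|\le1$ and $|\xi_s|\le2$. The excess loss of $\hat M$ is $\mathbb E_sg_s$, where $g_s=2f_{A_s}^2+2f_{A_s}\xi_s$ is 8-Lipschitz in $f_{A_s}\in[-1,1]$.

POVMs form a convex set, so optimality of $M^*$ gives $\mathbb E_s\mathbb D(f_{A_s}\xi_s)\ge0$. Hence $R(\hat M)-R^*\ge2\mathbb E_s\mathbb Df_{A_s}^2$. Optimality of $\hat M$ gives $\mathbb E_s\mathbb D_ng_s\le0$. Together these imply
$$R(\hat M)-R^*\le2\,\mathbb E_s\big[(\mathbb D-\mathbb D_n)g_s-\mathbb Df_{A_s}^2\big].$$
For each $s$, take the supremum over Hermitian $A$ with $\|A\|\le1$, then symmetrize and contract. With $G=\frac1n\sum_i\epsilon_i\sigma_i$, Lemma 4(a) and (b) yield
$$
\frac{\mathcal X}2\le\mathbb E\sup_{\|A\|\le1}\big[16\operatorname{Tr}AG-\mathbb Df_A^2\big]\le\frac{36d_n}{n}+\mathbb E\sup_{\|A\|\le1,\ A=\Pi A\Pi}\Big[16\operatorname{Tr}AG-\tfrac12\mathbb Df_A^2\Big].
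$$

The indices with $\lambda_j\ge j^2/n$ form an initial segment, of length $J$ say. Let $P_0\preceq\Pi$ be their projector. The real space $\mathcal V=\{f_B:B=P_0BP_0\text{ Hermitian}\}\subset L_2(\mathbb D)$ has dimension at most $J^2$. Let $\{\phi_a\}$ be an orthonormal basis of it, and set
$$\tilde\sigma=\sigma-\sum_a\phi_a(\sigma)\,\mathbb D[\phi_a\sigma].$$
Then $f_A=v_A+\operatorname{Tr}A\tilde\sigma$, where $v_A$ is the orthogonal projection of $f_A$ onto $\mathcal V$. In particular, $\mathbb Df_A^2\ge\mathbb Dv_A^2$.

Completing the square bounds the contribution of $v_A$ by
$$128\sum_a\mathbb E\Big(\frac1n\sum_i\epsilon_i\phi_a(\sigma_i)\Big)^2\le\frac{128J^2}{n}.$$

The entries of $\tilde\sigma$ are the residuals of the entries of $\sigma$ after orthogonal projection. Hence $P_0\tilde\sigma P_0=0$ almost surely, and $\mathbb E\|\tilde\sigma|j\rangle\|^2\le\lambda_j$. By Lemma 4(c), the term $\operatorname{Tr}A\tilde\sigma$ contributes at most $32\sum_{j\in\Pi-P_0}\sqrt{\lambda_j/n}$.

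The $j$th term of the first sum in Eq. (8) is $j/n$ on $P_0$ and $\sqrt{\lambda_j/n}$ on $\Pi-P_0$. It is always at least $\min\{\lambda_j,1/n\}$. Since $J^2\le2\sum_{j\le J}j$, Eq. (8) follows.

*Combination.* Fix $t$ and let $k=\lceil1/t\rceil$.

- Suppose $u_{2k}\ge1/(nt)$. The terms of $\Psi_t$ with $k<j\le2k$ then equal $1/(nt)$, so $\Psi_t\ge k/(nt)$. The bracket in Eq. (7) is at most $k/(nt)+\Psi_t\le2\Psi_t$.
- Suppose $u_{2k}<1/(nt)$. Since $2k\le4/t$, every $j$ has $\min\{u_j,j/n\}\le4/(nt)$. The bracket in Eq. (8) is then at most $1/n+4\Psi_t$.

In both cases $\mathcal X\le tL+C(\Psi_t+1/n)$. Taking the infimum over $t$ finishes the proof. ∎

#### 2. Lower bound

Both constructions use only the labels 1 and 2. Their mean states are diagonal, with $j$th entry at most $\mu_j$ for $j\ge2$, so they obey $\mu$.

*Noiseless problems.* We use the classical missing-mass argument. For $j\ge2$, give $|j\rangle$ probability $p_j=\frac12\min\{\mu_j,1/n\}$, and put the rest on $|1\rangle$. Assign each basis state an independent uniform label, fixed once and for all. Then $R^*=0$.

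Each $j\ge2$ is absent from the train set with probability at least $1-np_j\ge1/2$. In that case any prediction on it has mean loss at least $1/4$. Hence
$$\mathfrak M\ge\Psi_1/16.\tag{9}$$

*Noisy problems.* Fix $t$ with $\Psi_t\le tL$, and let $w_j$ be the $j$th term of $\Psi_t$. For $b\ge1$, let $I_b=\{2^b+1,\dots,2^{b+1}\}$. Call $b$ *active* if $n\mu_{2^{b+1}}\ge1$. For active $b$, let $m_b\ge1$ be the largest power of two with
$$m_b\le\min\big\{\sqrt{n\mu_{2^{b+1}}},\ 2^{b-1},\ 1/t\big\}.$$
Then $m_b^2/n\le\mu_j$ and $m_b/n\le w_j$ for all $j\in I_b$.

Split each active $I_b$ into groups of $2m_b$ indices, and split each group into two halves. An *edge* is a pair $(i,j)$ with $i$ in the first half and $j$ in the second half of one group. Give each edge probability $m_b/n$, shared equally by the two states $(|i\rangle\pm|j\rangle)/\sqrt2$.

The mean state then has entry $m_b^2/(2n)$ at each index in $I_b$. The total mass on edges is at most $\min\{1/2,\Psi_t/(2t)\}$. Put the remaining mass on $|1\rangle$.

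For each group, write $m=m_b$ and draw an independent uniform sign matrix $\zeta\in\{\pm1\}^{m\times m}$. Call it *good* if $\|\zeta\|\le8\sqrt m$. A $\frac14$-net and Hoeffding's inequality show that it fails to be good with probability at most $9^{2m}e^{-8m}<1/4$.

Put $\alpha=1/(16\sqrt m)$. Set $a=\alpha\zeta$ if $\zeta$ is good and $a=0$ otherwise, so $\|a\|\le1/2$. Define
$$M_1=\tfrac12\big(I+|1\rangle\langle1|\big)+\sum_{\text{edges}}a_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big),\qquad M_2=I-M_1 .$$
This is a POVM. Draw the label from $h_M(\sigma)$, so that label 1 has probability $\frac12\pm a_{ij}$ on the two states of an edge. Then $M$ is Bayes optimal, and $R^*\le\Psi_t/(8t)\le L$. Every predictor $h$ satisfies
$$R(h)-R^*\ge\tfrac12\,\mathbb D\big(h_1(\sigma)-\operatorname{Tr}M_1\sigma\big)^2 .$$

We now apply Assouad's method [21]. Fix an edge, and pair each $\zeta$ with the matrix in which that entry is flipped. With probability at least $1/2$, both are good. For such a pair, the two laws of the train set have relative entropy at most
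$$n\cdot\frac mn\cdot\frac{4\alpha^2}{1/4-\alpha^2}<\frac18 .$$
By Pinsker's inequality, their total variation distance is at most $1/4$. The two targets on this edge differ by $2\alpha$. Averaged over the pair, any estimate therefore has mean squared error at least $\frac34\alpha^2$ on each of the edge's two states.

Each edge thus adds at least $\frac12\cdot\frac12\cdot\frac mn\cdot\frac34\alpha^2=3/(4096n)$ to the average excess risk. Block $b$ has $2^{b-1}m_b$ edges, so
$$\mathfrak M\ge c\sum_{b\text{ active}}2^bm_b/n.\tag{10}$$

It remains to compare this sum with $\Psi_t$.

- If $j\in I_{b+1}$ with $b$ active, then $w_j\le16m_b/n$.
- If $j\in I_{b+1}$ with $b$ inactive, then $w_j=\min\{\mu_j,1/n\}$.
- If $j\le4$, then $w_j\le4\min\{\mu_j,1/n\}$.

Hence $\Psi_t\le4\Psi_1+32\sum_{b\text{ active}}2^bm_b/n$. With Eqs. (9) and (10), this gives $\mathfrak M\ge c\Psi_t$.

*Choice of $t$.* If $\Psi_1\ge L$, then $\Psi^*\le2\Psi_1$ and Eq. (9) suffices. If $\Psi_1=0$, then $\Psi^*=0$. Otherwise $\Psi_t-tL$ is continuous, positive near $t=0$ and negative at $t=1$. At a root, $\Psi^*\le2\Psi_t$, and the noisy construction applies. ∎

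#### 3. Proof of Eq. (3)

For any problem in dimension $d$, take $\mu$ to be its own spectrum. Equation (7) gives $\mathcal X\le tL+Cd/(nt)$, and Eq. (8) gives $\mathcal X\le Cd^2/n$. Also $\mathcal X\le1$. Optimizing over $t$ gives the upper bound.

For the lower bound, take $\mu_j=1/d$. Then $\Psi_t\ge c\min\{1,\sqrt{d/n},d^2/n,d/(nt)\}$. Use
$$\inf_{0<t\le1}\Big[tL+\frac d{nt}\Big]\ge\frac12\Big(\frac dn+\sqrt{\frac{Ld}n}\Big),\qquad\min\Big\{1,\frac dn+\sqrt{\frac{Ld}n}\Big\}\le2\sqrt{\frac dn},$$
to see that $\Psi^*$ is at least a constant times the expression in Eq. (3). ∎

### SM E. Remaining proofs

*Proof of Theorem 3.* Purify the initial state and dilate all channels. Up to a phase, each encoding gate equals $\Pi_-+e^{-ix_a}\Pi_+$, where $\Pi_\pm$ are the eigenprojectors of its Pauli string. As in [22], the final state is therefore
$$\sum_{\omega\in\{0,\dots,m\}^q}e^{-i\omega\cdot x}|v_\omega\rangle,$$
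with vectors $|v_\omega\rangle$ that do not depend on $x$.

Let $\phi(x)=(e^{-i\omega\cdot x})_\omega\in\mathbb C^\Lambda$. The probability of any set of outcomes is $\phi(x)^\dagger A\phi(x)$ for some $A\succeq0$.

For each $S$, consider all functions $\mathbf 1\{y\in S\}\phi(x)^\dagger A\phi(x)$ such that $A\succeq0$ and $\phi^\dagger A\phi\le1$ everywhere. This class meets the hypotheses of Lemma 3. Lemma 1 requires no norm bound on $A$ or $\tau_i$, so it gives $\Gamma\le74\Lambda/(n\kappa)$. The proof of Eq. (1) now applies unchanged.

For the converse, prepare one register per coordinate in the state $(m+1)^{-1/2}\sum_{k=0}^m|1^k0^{m-k}\rangle$. Apply $e^{-ix_aZ/2}$ to each of its $m$ qubits. The $\Lambda$ inputs with $x_a\in\frac{2\pi}{m+1}\{0,\dots,m\}$ give orthonormal states. The construction behind Eq. (9), with $\mu_j=1/\Lambda$ for $2\le j\le\Lambda$, gives the claim. ∎

*Proof of Proposition 1.* Let $r=\operatorname{rank}\Pi$, so $r\le d_n\le n$. Let $R'$ and $\hat R'$ be the risks with $\sigma$ replaced by $\Pi\sigma\Pi$.

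The vector $\phi=(\Pi\sigma\Pi,e_y)$ lies in a real space of dimension $p=r^2+K$ and has $\|\phi\|^2\le2$. The $k$th residual is $\langle w_k,\phi\rangle$ with $w_k=(\Pi O_k\Pi,-e_k)$. Moreover, $\sum_k\|w_k\|^2\le r\beta^2+K$.

Let $\Sigma$ and $\hat\Sigma$ be the population and sample second moments of $\phi$, and let $\gamma=24\ln(2p/\delta)/n$. If $\gamma\le1$, apply matrix Chernoff with $b=3/\gamma$ to
$$X_i=(\Sigma+\gamma I)^{-1/2}(\phi_i\phi_i^{\mathsf T}+\gamma I)(\Sigma+\gamma I)^{-1/2}.$$
With probability at least $1-\delta/2$, this gives $\Sigma\preceq2\hat\Sigma+2\gamma I$. If $\gamma>1$, that inequality is trivial. Hence $R'\le2\hat R'+\gamma(r\beta^2+K)$.

For a real unit vector $v$, we have $\|\sum_kv_kO_k\|\le\beta$. Lemma 4(a) then gives
$$\|h(\sigma)-h(\Pi\sigma\Pi)\|_2\le2\beta\sqrt{\operatorname{Tr}(I-\Pi)\sigma}.$$
So $R\le2R'+4\beta^2T$ and $\hat R'\le2\hat R+4\beta^2\hat T$, where $\hat T=\mathbb D_n\operatorname{Tr}(I-\Pi)\sigma$.

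Since $\mathbb Ee^{n\hat T}\le e^{2nT}$, we have $\hat T\le2T+\ln(2/\delta)/n$ with probability at least $1-\delta/2$. Combining these bounds with $T\le d_n/n$ proves the claim. ∎

*Proof of Proposition 2.* Let $X=\sum_i|\psi_i\rangle\langle\psi_i|$, which has the same nonzero eigenvalues as $H$. Let $X_i$ omit the $i$th term, and put $v_i=\langle\psi_i|(X_i+I)^{-1}|\psi_i\rangle\le1$. The Sherman–Morrison formula gives
$$\hat d=\operatorname{Tr}[X(X+I)^{-1}]=\sum_i\frac{v_i}{1+v_i}.$$

Operator convexity of the inverse gives $\mathbb Ev_i\ge\sum_j\lambda_j/(1+n\lambda_j)\ge d_n/(2n)$. Hence $\mathbb E\hat d\ge d_n/4$. Concavity gives $\mathbb E\hat d\le\sum_jn\lambda_j/(1+n\lambda_j)\le d_n$.

Removing the $i$th sample decreases $\hat d$ by
$$\frac{\langle\psi_i|(X_i+I)^{-2}|\psi_i\rangle}{1+v_i}\in\Big[0,\frac{v_i}{1+v_i}\Big].$$
So $\hat d$ is self-bounding. With probability at least $1-\delta$,
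$$\mathbb E\hat d\le\hat d+\sqrt{2\ln(1/\delta)\,\mathbb E\hat d},$$
which implies $\mathbb E\hat d\le2\hat d+2\ln(1/\delta)$. ∎
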